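\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[New invariant metrics]{New invariant metrics with nonnegative curvature on $SU(3)$, and rigidity for other Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a two-parameter family of nonnegatively curved left-invariant metrics on $SU(3)$ which do not come from any subgroup. In particular, they lie outside the closure of the metrics produced by Cheeger's method. We then show that this family is exceptional. On a compact simple Lie group of type $A$, $D$ or $E$ and rank at least two, any other nonnegatively curved left-invariant metric which makes the root space decomposition orthogonal agrees with a bi-invariant metric on the complement of a proper subalgebra.
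\end{abstract}
\maketitle

\section{Introduction}

Most constructions in nonnegative curvature begin by shrinking a symmetric metric along the orbits of a group, as proposed by Cheeger~\cite{Ch}. This is also the first step toward the recent positively curved metric on $S^2\times S^2$~\cite{BH}. One would like to know whether the Lie groups themselves have anything else to offer: does every nonnegatively curved left-invariant metric on a compact Lie group come from Cheeger's method?

The question was raised in~\cite{SMALL}, where the groups $SO(3)$ and $U(2)$ were settled, and the classification problem is posed in Ziller's survey~\cite{Z}. Huizenga and Tapp~\cite{HT} introduced an infinitesimal approach and found evidence that $SO(4)$ has no further examples. Schwachh\"ofer~\cite{S} showed that enlarging a subalgebra gives nothing beyond the abelian case of Grove and Ziller~\cite{GZ} and the case where its semisimple part is an ideal.

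The examples in these papers share one feature. Let $G$ be compact and simple, with a bi-invariant inner product $\lb\,,\rb$ on its Lie algebra $\mg$. We describe a left-invariant metric $h$ by its \emph{cometric} $C:\mg\to\mg$, defined by $h(X,Y)=\lb C^{-1}X,Y\rb$. We call $h$ \emph{imprimitive} if, for some $\lambda$, the image of $C-\lambda I$ lies in a proper subalgebra, and \emph{primitive} otherwise. Thus an imprimitive metric is a bi-invariant metric which has been altered only along a subgroup. Cheeger's method, however often it is repeated, gives only imprimitive metrics. To our knowledge, no primitive metric of nonnegative curvature has been found on a simple group of rank at least two.

We identify $su(3)$ with the traceless Hermitian matrices. Let $P_\vp$ be the endomorphism which kills the diagonal and acts on each of the entries $X_{23}$, $X_{31}$, $X_{12}$ by
\begin{equation}\label{defP}
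z\longmapsto \tfrac12\big(z\cos\vp-e^{i\vp/3}\,\ol z\big).
\end{equation}
Let $h_{\vp,\lambda}$ be the metric with cometric $\lambda I+P_\vp$.

\begin{theorem}\label{main}
If $0<\vp<\pi/2$ and $\lambda\cos\vp\geq 10$, then $h_{\vp,\lambda}$ has nonnegative sectional curvature. It is primitive, and it is not a limit of imprimitive metrics. In particular, it is not in the closure of the metrics which come from Cheeger's method.
\end{theorem}

The exact range of parameters is given in Theorem~\ref{exact}. We call these the \emph{Toda metrics}, because their geodesic equation contains the periodic Toda lattice. At $\vp=0$ one recovers the Cheeger deformation along $SO(3)$. For $\vp>0$, the role of $so(3)$ is taken over by a $3$-dimensional subspace which is not a subalgebra.

Our second result says that the Toda metrics are the only surprise in a large class of metrics. Fix a maximal abelian subalgebra $\mt$, and write $\mg=\mt\oplus\bigoplus\mg_\alpha$ as the sum of $\mt$ and the real root planes. We call $h$ \emph{root-diagonal} if this sum is $h$-orthogonal. The restriction of $h$ to each summand is arbitrary, so $h$ need not be invariant under any circle of inner automorphisms. On $SU(n)$, the condition means that $h$ is invariant under conjugation by diagonal matrices with entries $\pm1$.

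\begin{theorem}\label{unique}
Let $G$ be a compact simple Lie group of type $A$, $D$ or $E$ and rank at least two. If a root-diagonal metric on $G$ has nonnegative curvature and is primitive, then $\mg=su(3)$, and up to scaling and automorphism the metric is $h_{\vp,\lambda}$ with $0<\vp<\pi/2$.
\end{theorem}

Together with Theorem~\ref{exact}, this determines all primitive root-diagonal metrics of nonnegative curvature on these groups. It is not a solution of the full classification problem. We do not treat metrics which are not root-diagonal, nor the other simple types, and we do not list the imprimitive metrics.

Both theorems rest on the curvature formula of~\cite{HT}. For the second we also prove a rigidity lemma, valid on every compact Lie group, about the slowest oscillation of the geodesic equation near a flat.

\section{Cheeger's method}

Suppose that $h$ is nonnegatively curved and is preserved by the right action of a closed subgroup $K$. Give $K$ a nonnegatively curved invariant metric with cometric $S$, extended by zero on $\mk^\perp$. The submersion metric on $(G\times K)/K=G$ is then nonnegatively curved, and its cometric is $C+S$; see~\cite{Ch} and~\cite[Section 2]{HT}. Enlarging an abelian subalgebra has the same form, with $S$ negative.

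To cover all such constructions, we say that a metric \emph{comes from Cheeger's method} if its cometric is obtained from a multiple of $I$ by finitely many steps $C\mapsto C+S$. At each step, $S$ may be any self-adjoint map with image in a proper subalgebra $\mk$ such that $\ad\mk$ commutes with $C$.

\begin{lem}\label{cheeger}
On a simple group, a metric which comes from Cheeger's method is imprimitive. On $SU(3)$, the cometric of any limit of imprimitive metrics has an eigenvalue of multiplicity at least four.
\end{lem}

\begin{proof}
Suppose that the image of $C-\lambda I$ generates a proper subalgebra $\ml$. Then $\mk$ normalizes $\ml$, so $\ml+\mk$ is a subalgebra in which $\ml$ is an ideal. It is proper, since $\mg$ is simple and $\mk\neq\mg$, and it contains the image of $C+S-\lambda I$. The first claim follows by induction. A proper subalgebra of $su(3)$ has dimension at most four, and having an eigenvalue of multiplicity at least four is a closed condition.
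\end{proof}

The eigenvalues of $P_\vp$ are $\cos^2(\vp/2)$, $0$ and $-\sin^2(\vp/2)$, with multiplicities $3$, $2$ and $3$. So only the assertion about curvature in Theorem~\ref{main} remains to be proved.

\section{Curvature of general planes}

In this section and the next, $G$ is any compact Lie group. Write $C=\lambda I+P$ with $\lambda>0$. For $X,Y\in\mg$, let $\kappa$ be the unnormalized sectional curvature of the pair $\{CX,CY\}$, and put
\begin{gather*}
Z=[X,Y],\qquad A=[PX,Y]+[X,PY],\qquad B=[PX,PY],\\
W=A-PZ,\qquad D=B-PW,\qquad \Gamma(X,Y)=\tfrac12\big([PX,Y]+[PY,X]\big),\\
\Theta=\lb P\Gamma(X,Y),\Gamma(X,Y)\rb-\lb P\Gamma(X,X),\Gamma(Y,Y)\rb.
\end{gather*}

\begin{prop}[Huizenga--Tapp]
We have
\begin{equation}\label{kappa}
\kappa=\tfrac14\lambda^3|Z|^2+\tfrac34\lambda^2\lb PZ,Z\rb+\lambda\big(\tfrac34|PZ|^2-\tfrac32\lb Z,D\rb\big)+\sigma-\tfrac34\lb C^{-1}D,D\rb,
\end{equation}
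where
\begin{equation}\label{sigma}
\sigma=\tfrac34\lb PW,W\rb-\lb W,B\rb+\tfrac12\lb PZ,B\rb+\Theta.
\end{equation}
\end{prop}

\begin{proof}
This is~\cite[Theorem 4.1]{HT}, which is derived from P\"uttmann's formula~\cite{P}, taken with $\Psi=-P$ and $t=1/\lambda$ and multiplied by $\lambda^3$. The coefficient of $\lambda$ has been simplified by means of
\[
|\Gamma(X,Y)|^2-\lb\Gamma(X,X),\Gamma(Y,Y)\rb=\tfrac14|A|^2-\lb Z,B\rb,
\]
which follows from the Jacobi identity.
\end{proof}

The formula shows that nonnegative curvature passes to subgroups with $C$-invariant Lie algebra. If $[X,Y]=0$, put $U=[X,PY]$ and $V=[PX,Y]$. Then $\kappa=\sigma-\frac34\lb C^{-1}D,D\rb$, and
\begin{equation}\label{com}
\sigma=\lb U,PU\rb+\lb U,PV\rb+\lb V,PV\rb-\lb U+V,B\rb-\lb[PX,X],P[PY,Y]\rb.
\end{equation}
Thus \emph{nonnegative curvature forces $\sigma\geq0$ on commuting pairs}. Neither $\kappa$ nor $D$ depends on the choice of $\lambda$, so~\eqref{com} is unchanged when any multiple of $I$ is added to $P$.

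We will compute $\Theta$ as follows. For linear functions $f,g$ on $\mg$, write $f\wedge g=f(X)g(Y)-f(Y)g(X)$. For real quadratic forms $q,q'$, write
\[
\{q,q'\}=2q(X,Y)q'(X,Y)-q(X)q'(Y)-q(Y)q'(X).
\]
If $\Gamma(X,X)=\sum q_a(X)v_a$ with fixed vectors $v_a$, then $\Theta=\frac12\sum\{q_a,q_b\}\lb Pv_a,v_b\rb$. Expanding both sides shows that
\begin{equation}\label{polar}
\{fg,f'g'\}=-(f\wedge f')(g\wedge g')+\tfrac12(f\wedge g)(f'\wedge g').
\end{equation}

\section{A general rigidity result}

Assume in this section that $C$ is nonnegatively curved, and let $P$ differ from $C$ by a multiple of $I$. If $PX=\rho X$ and $[X,Y]=0$, then~\eqref{com} gives
\begin{equation}\label{eigen}
\lb U,(P-\rho)U\rb\geq0,\qquad U=[X,PY].
\end{equation}
This is the inequality behind~\cite[Lemma 5.1]{HT}. Our next lemma extracts information from the planes near a flat.

Let $X,Y$ lie in a $P$-invariant abelian subalgebra, and let $\mm\subset\mg$ be invariant under $P$ and under this subalgebra. Denote the restrictions of $\ad_X$, $\ad_Y$, $\ad_{PX}$, $\ad_{PY}$ to $\mm$ by $x,y,x',y'$. These are commuting skew-adjoint maps. Put
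\[
L_X=Px-x',\qquad L_Y=Py-y',\qquad H(\xi,\eta)=\lb x\xi,L_X\eta\rb.
\]
Up to sign, $L_X$ is the linearization at $X$ of the geodesic equation $\dot X=[PX,X]$. The form $H$ is symmetric, and $L_X$ is skew with respect to it, since $H(\xi,L_X\eta)=\lb xL_X\eta,L_X\xi\rb$. If $H$ is definite, then $L_X$ is therefore diagonalizable on $\mm\otimes\C$ with nonzero imaginary eigenvalues, as in the classical energy criterion for stability.

\begin{lem}\label{slow}
Suppose that $H$ is negative definite. Let $E$ be the $i\omega$-eigenspace of $L_X$, where $\omega>0$ is least possible. Then $L_Y$ preserves $E$, and its eigenvalues on $E$ lie in $i\R$.
\end{lem}

\begin{proof}
For $\xi\in\mm$, put $u=L_Y\xi$ and $v=L_X\xi$, and conjugate the pair $X,Y$ by $\exp(\ve\xi)$. To first order in $\ve$, the vectors $U$, $V$, $B$, $[PX,X]$, $[PY,Y]$ are $\ve$ times
\[
-xu,\qquad yv,\qquad y'v-x'u,\qquad xv,\qquad yu.
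\]
The coefficient of $\ve^2$ in~\eqref{com} is nonnegative, which says that
\[
\lb xu,L_Xu\rb+\lb yv,L_Yv\rb-\lb xu,L_Yv\rb-\lb L_Xv,yu\rb\geq0.
\]
Extend the inner product to a Hermitian one, linear in the second variable. The real part of this expression is then nonnegative for all $\xi\in\mm\otimes\C$.

Take $\xi\in E$, so that $v=i\omega\xi$. The second and fourth terms are $\omega^2\lb y\xi,u\rb$ and its negative, so they cancel. Write $u=\sum u_a$, where $L_Xu_a=i\omega_au_a$ and the $\omega_a$ are distinct. The $u_a$ are $H$-orthogonal, and so
\[
0\leq\re\lb xu,(L_X-i\omega)u\rb=\sum_a\Big(1-\frac{\omega}{\omega_a}\Big)H(u_a,u_a).
\]
Since $|\omega_a|\geq\omega$, the coefficients are positive unless $\omega_a=\omega$. Hence $u\in E$.

Finally, $\lb x\xi,L_Y\xi\rb=\lb L_X\xi,y\xi\rb+\lb x'\xi,y\xi\rb-\lb x\xi,y'\xi\rb$ is real for $\xi\in E$, while $\lb x\xi,\xi\rb=H(\xi,\xi)/(i\omega)$ is imaginary and nonzero. This proves the last claim.
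\end{proof}

\section{New metrics on $SU(3)$ with nonnegative curvature}

On traceless Hermitian matrices we use $[X,Y]=i(XY-YX)$ and $\lb X,Y\rb=\frac12\operatorname{tr}XY$. The indices $(j,k,l)$ always form a cyclic permutation of $(1,2,3)$. Put $z_j=X_{kl}$ and $\alpha_j=X_{kk}-X_{ll}$, so that $\sum\alpha_j=0$ and $z_j$ identifies the root plane $\mg_j$ isometrically with $\C$. Matrix multiplication gives
\begin{equation}\label{bracket}
z_j([X,Y])=i\big(\alpha_j\wedge z_j-\ol{z_k\wedge z_l}\big),\qquad [X,Y]_{jj}=2(\tau_k-\tau_l),
\end{equation}
where $\tau_j=\im\big(z_j(X)\ol{z_j(Y)}\big)$.

Fix $\vp\in(0,\pi)$ and $\lambda>\sin^2(\vp/2)$, so that $\lambda I+P_\vp$ is positive definite. Write $P=P_\vp$, $c=\cos\vp$, $s=\sin\vp$ and $\delta=s^2/4$. In this section we use the coordinates $\zeta_j=x_j+iy_j$ defined by $z_j=-e^{-i\vp/3}\zeta_j$. In them,
\[
\zeta_j([X,Y])=i\big(\alpha_j\wedge\zeta_j+e^{i\vp}\,\ol{\zeta_k\wedge\zeta_l}\big),\qquad
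P\zeta=\tfrac12\big(c\zeta-e^{i\vp}\ol\zeta\big).
\]
As a map of $\C=\R^2$, $P$ has matrix $\left(\begin{smallmatrix}0&-s/2\\-s/2&c\end{smallmatrix}\right)$. Therefore
\begin{equation}\label{alg}
P^2=cP+\delta,\qquad (c-2P)^2=1,\qquad iP\zeta=(c-P)i\zeta,\qquad P(iP\zeta)=-\delta i\zeta.
\end{equation}

Let $Z_0$ be the diagonal part of $Z=[X,Y]$, and put $Z_j=\zeta_j(Z)$ and $m_j=y_k\wedge y_l$. The key fact is that the curvature depends on $X$ and $Y$ only through these quantities.

\begin{theorem}\label{exact}
The curvature of $h_{\vp,\lambda}$ is given by
\[
\kappa=q_0|Z_0|^2+\sum_{j=1}^3q(Z_j,m_j).
\]
Here $q_0=\frac14\lambda^3+\frac32\delta\lambda+c\delta-\frac34\delta^2/\lambda$, and $q$ is the quadratic form on $\C\times\R$ defined by
\begin{align*}
q(Z,m)={}&\tfrac14\lambda^3|Z|^2+\tfrac34\lambda^2\lb PZ,Z\rb+\tfrac34\lambda|PZ|^2-\tfrac32\lambda\lb Z,D\rb-\tfrac34\lb(\lambda+P)^{-1}D,D\rb\\
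&+cm^2+m\lb(c^2+5\delta+\tfrac12cP)Z,i\rb+\tfrac34\lb PZ,Z\rb-\tfrac14\delta\lb(c-P)Z,Z\rb,
\end{align*}
with $D=(P^2+\delta)Z+ie^{i\vp}m$. The metric has nonnegative curvature if and only if $q_0\geq0$ and $q$ is positive semidefinite. This is possible only if $\vp<\pi/2$.
\end{theorem}

\begin{proof}
\emph{The diagonal part.} Each $\tau_j$ is an area form on $\mg_j$, where $P$ has trace $c$ and determinant $-\delta$. So the diagonal parts of $A$ and $W$ equal $cZ_0$, and those of $B$ and $D$ equal $-\delta Z_0$. Since $P$ vanishes on $\mt$, their contribution to~\eqref{kappa} is $q_0|Z_0|^2$.

\emph{The off-diagonal parts.} Fix $j$, and drop it from the notation for components. Put
\[
u=\alpha_j\wedge\zeta_j,\qquad F=\zeta_k\wedge\zeta_l,\qquad N=e^{i\vp}\ol F,\qquad \nu=\tfrac s2N,
\]
so that $Z=i(u+N)$ and $PN=\frac12(cN-F)$. From $\ol\zeta_k\wedge\zeta_l+\zeta_k\wedge\ol\zeta_l=2(\re F+2m)$ we get
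\begin{align*}
P\zeta_k\wedge\zeta_l+\zeta_k\wedge P\zeta_l&=cF-e^{i\vp}(\re F+2m),\\
P\zeta_k\wedge P\zeta_l&=\tfrac14\big(c^2F-2ce^{i\vp}(\re F+2m)+e^{2i\vp}\ol F\big).
\end{align*}
Substituting into the bracket and using~\eqref{alg},
\begin{align*}
A&=i(Pu+cN-\re F-2m)=(c-P)Z-\nu-2im,\\
B&=\tfrac i4\big(c^2N-2c\re F+\ol N\big)-icm=-P\nu-icm.
\end{align*}
Hence $W=(c-2P)Z-\nu-2im$ and $D=(P^2+\delta)Z+ie^{i\vp}m$. By~\eqref{alg}, the first three terms of~\eqref{sigma} contribute
\begin{multline}\label{first}
cm^2+m\lb(c^2+6\delta+\tfrac12cP)Z,i\rb+\tfrac34\lb PZ,Z\rb\\
-\tfrac14\lb P\nu,\nu\rb+\tfrac12\delta\lb Z,\nu\rb-\delta m\re N.
\end{multline}

\emph{The term $\Theta$.} We have
\begin{equation}\label{gamma}
\zeta_j(\Gamma(X,X))=-(i\alpha_jP\zeta_j+r_j),\qquad r_j=x_ky_l-x_ly_k.
\end{equation}
Now $\lb P1,1\rb=0$, $\lb P(iP\zeta),1\rb=\delta\im\zeta$ and $\lb P(iP\zeta),iP\zeta'\rb=-\delta\lb P\zeta,\zeta'\rb$. So~\eqref{polar} gives
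\[
\Theta=\delta\sum_j\big(-\tfrac14\lb Pu_j,u_j\rb+\{\alpha_jy_j,r_j\}\big),
\]
and also
\[
\{\alpha_jy_j,r_j\}=(\alpha_j\wedge x_k)m_k+(\alpha_j\wedge x_l)m_l+\tfrac12\im u_j\im F_j.
\]
Because $\sum\alpha_j=0$, the first two terms on the right sum over $j$ to $-\sum m_j\re u_j$. Thus $\Theta$ is the sum over $j$ of
\[
\delta\big(-\tfrac14\lb Pu,u\rb-m\re u+\tfrac12\im u\im F\big).
\]
With $u=-iZ-N$ and $\im F=s\re N-c\im N$, this equals
\begin{equation}\label{second}
-\delta m\lb Z,i\rb-\tfrac14\delta\lb(c-P)Z,Z\rb+\tfrac14\lb P\nu,\nu\rb-\tfrac12\delta\lb Z,\nu\rb+\delta m\re N.
\end{equation}
All terms involving $N$ or $\nu$ cancel between~\eqref{first} and~\eqref{second}. What remains is the second line in the definition of $q$. This proves the formula for $\kappa$.

\emph{The criterion.} It is clearly sufficient. For necessity, first take independent $X,Y\in\mg_1$, which gives $q_0\geq0$. Next fix $(Z,m)\in\C\times\R$ and a large number $L$. Let $Y$ have $\zeta=(i,0,0)$ and $\alpha=(-L,L,0)$. Let $X$ have zero diagonal and $\zeta=(0,\zeta_2,im)$, with $\zeta_2=O(1/L)$ chosen so that $Z_2=Z$. Then $m_2=m$, the quantities $Z_0,Z_1,m_1$ vanish, and $Z_3,m_3$ are $O(1/L)$. Letting $L\to\infty$ gives $q(Z,m)\geq0$. Finally, $q(0,1)<c$, so $c$ must be positive.
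\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\lambda\geq10$, $-\frac12\leq P\leq1$ and $\delta\leq\frac14$, so $q_0>0$. The eigenvalues of $P^2+\delta$ are the absolute values of those of $P$, so $|D|\leq|Z|+|m|$. Estimating $q$ term by term,
\begin{align*}
q(Z,m)&\geq\Big(\frac{\lambda^3}4-\frac{3\lambda^2}8-\frac{3\lambda}2-\frac12-\frac1\lambda\Big)|Z|^2-\Big(\frac{3\lambda}2+2+\frac2\lambda\Big)|Z||m|+\Big(c-\frac1\lambda\Big)m^2\\
&\geq\frac{\lambda^3}6|Z|^2-2\lambda|Z||m|+\frac9\lambda m^2.
\end{align*}
The last form is positive definite. The remaining assertions follow from Lemma~\ref{cheeger}.
\end{proof}

The proof also identifies the planes of zero curvature in this range. They are the images under $C$ of the abelian planes which meet the $5$-dimensional subspace $\{y_1=y_2=y_3=0\}$ nontrivially. By~\eqref{bracket} and~\eqref{gamma}, this subspace is invariant under the geodesic equation $\dot X=[PX,X]$, which there reads
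\[
\dot x_j=-\tfrac s2(X_{kk}-X_{ll})x_j,\qquad \dot X_{jj}=s(x_l^2-x_k^2).
\]
This is the periodic Toda lattice in Flaschka's variables~\cite{F}.

\section{Rigidity for $SU(3)$}

In this section and the next, $G$ is as in Theorem~\ref{unique}, and $C$ is root-diagonal and nonnegatively curved. We call the restriction $C_\alpha$ of $C$ to $\mg_\alpha$ a \emph{block}. We begin with two lemmas which hold for all these groups.

\begin{lem}\label{coroot}
If $C_\alpha$ is not scalar, then $C$ preserves $\ker\alpha\subset\mt$. Equivalently, the coroot of $\alpha$ is an eigenvector of $C$.
\end{lem}

\begin{proof}
Let $X\in\ker\alpha$ and $Y\in\mg_\alpha$, and let $J$ be the quarter turn of $\mg_\alpha$. Then~\eqref{com}, with $P=C$, gives
\[
\sigma=\alpha(CX)^2\big(\lb CJY,JY\rb-\lb CY,Y\rb\big).
\]
Replacing $Y$ by $JY$ changes the sign, so $\alpha(CX)=0$.
\end{proof}

\begin{lem}\label{triple}
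Let $\alpha_1,\alpha_2,\alpha_3$ be roots with sum zero. If the first two blocks are scalars $p_1>p_2$, then the third block is the scalar $p_2$.
\end{lem}

\begin{proof}
We work in the subgroup with Lie algebra $\mt\oplus\mg_1\oplus\mg_2\oplus\mg_3$. Let $\mk=\mt$ if the third block is scalar, and let $\mk=\ker\alpha_3$ otherwise. In both cases $\mk$ is $C$-invariant and $\ad\mk$ commutes with $C$. After a Cheeger deformation along this torus, which leaves the blocks unchanged, we may assume that $C$ is a scalar $\rho>p_1$ on $\mk$.

Choose $X\in\ker\alpha_3$ with $\alpha_1(X)=1$. Let $Y\in\mg_3$ be any eigenvector of $C$, with eigenvalue $\mu$. On $\mm=\mg_1\oplus\mg_2$ we have $L_X=(C-\rho)x$ and $L_Y=(C-\mu)y$, and $H$ is negative definite. The frequencies of $L_X$ are $\rho-p_1<\rho-p_2$, so the space $E$ of Lemma~\ref{slow} lies in $\mg_1\otimes\C$. But $y$ maps $\mg_1$ isomorphically onto $\mg_2$. Hence $L_Y$ preserves $E$ only if $\mu=p_2$.
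\end{proof}

For the rest of this section, $\mg=su(3)$ and at least two blocks are not scalar. Two of the coroots are then eigenvectors of $C$. They are independent and not orthogonal, so $C$ is a scalar $\lambda$ on $\mt$. Put $P=C-\lambda I$. In the coordinates $z_j$, write its blocks as
\[
P_jz=p_jz+Q_j\ol z,\qquad p_j\in\R,\quad Q_j\in\C,
\]
and let $\Delta_j=\det P_j$. Then $P_j(iP_jz)=\Delta_jiz$. Conjugation by the maximal torus multiplies $Q_1,Q_2,Q_3$ by arbitrary unit numbers with product one. We write $(z_1,z_2,z_3)$ for the matrix with these entries and zero diagonal.

\begin{lem}\label{det}
The determinants $\Delta_j$ have a common value $\Delta$.
\end{lem}

\begin{proof}
Choose a basis of $\mt$ for which $\alpha_j\wedge\alpha_k=1$, and conjugate it by $\exp(\ve\xi)$. The resulting commuting vectors have $z_j=\ve\alpha_j\eta_j+O(\ve^2)$, where $\eta\in\C^3$ is arbitrary. By~\eqref{bracket}, the quantities $\alpha_j\wedge z_j$, $A$ and $B$ are all $O(\ve^2)$. Thus $\sigma=\Theta+O(\ve^4)$. Now
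\[
z_j(\Gamma(X,X))=-i\big(\alpha_jP_jz_j+\ol{P_kz_k\cdot z_l-z_k\cdot P_lz_l}\big).
\]
By~\eqref{polar}, each of the two summands, paired with itself, contributes $O(\ve^4)$ to $\Theta$. For the cross term we use $\{\alpha_j^2,\alpha_k\alpha_l\}=1$, and find that the coefficient of $\ve^3$ in $\sigma$ is
\[
\sum_j\Delta_j\re\big(\eta_j(P_k\eta_k\cdot\eta_l-\eta_k\cdot P_l\eta_l)\big)=\sum_j(\Delta_l-\Delta_k)\re(P_j\eta_j\cdot\eta_k\eta_l).
\]
This must vanish for all $\eta$. The coefficient of $\ol\eta_j\eta_k\eta_l$ gives $(\Delta_l-\Delta_k)Q_j=0$, and at least two of the $Q_j$ are nonzero.
\end{proof}

We need one more family of commuting pairs. Let $z,w$ be unit complex numbers and $\zeta=\ol{zw}$. Define $\mu_j\in\C$ by $P_1z=\mu_1z$, $P_2w=\mu_2w$ and $P_3\zeta=\mu_3\zeta$. Take $X=(z,0,\ve\zeta)$, and let $Y$ be the traceless part of $X^2$. Then $Y$ has off-diagonal part $(0,\ve w,0)$ and $\alpha=(\ve^2,1-\ve^2,-1)$. Up to $O(\ve^2)$, the vectors $U,V,B$ lie in $\mg_3$, where they equal $\ve$ times
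\[
U_0=-i\ol\mu_2\zeta,\qquad V_0=i(\mu_3-\ol\mu_1)\zeta,\qquad B_0=-i\ol\mu_1\ol\mu_2\zeta.
\]
The $\mg_2$-component of $[PX,X]$ is $-i\ve(\ol\mu_3-\ol\mu_1)w$, and $P[PY,Y]$ is the vector $-i\ve(1-\ve^2)\Delta w$ of $\mg_2$. The coefficient of $\ve^2$ in~\eqref{com} therefore gives
\begin{equation}\label{test}
\lb U_0,P_3U_0\rb+\lb U_0,P_3V_0\rb+\lb V_0,P_3V_0\rb-\lb U_0+V_0,B_0\rb-\Delta\re(\mu_3-\mu_1)\geq0.
\end{equation}

\begin{prop}\label{su3}
None of the three blocks is scalar, and one of the following holds.
\begin{enumerate}
\item $\Delta=0$, and the images of the $P_j$ are lines which span a subalgebra.
\item $\Delta<0$, and up to scaling and automorphism $P=P_\vp$ with $0<\vp<\pi/2$. If $e_j\in\C$ is a unit eigenvector for the larger eigenvalue of $P_j$, then $(e_1e_2e_3)^2=-e^{\pm i\vp}$.
\end{enumerate}
\end{prop}

\begin{proof}
For unit vectors $f_1\in\mg_1$ and $f_2\in\mg_2$, the vectors $f_1$, $f_2$ and $f_3=i\ol{f_1f_2}\in\mg_3$ span a conjugate of $so(3)$. Suppose first that the image of $P$ lies in such a subalgebra, with $Pf_j=s_jf_j$. Taking $z=f_1$ and $w=f_2$ in~\eqref{test}, and permuting cyclically, gives
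\[
s_l(s_j^2+s_js_k+s_k^2)\geq s_js_k(s_j+s_k).
\]
At least two of the $s_j$ are nonzero. If the third were zero, two of these inequalities would make the other two positive, and the remaining one would fail. So (1) holds.

Let $\rho$ be the largest eigenvalue of the three blocks $P_j$.

\emph{Case 1: $\rho$ is an eigenvalue of only one block, say $P_1$.} Let $X\in\mg_1$ be a unit eigenvector for $\rho$, and let $Y\in\mt$ have $\alpha=(0,1,-1)$. On $\mm=\mg_2\oplus\mg_3$ we have $x^2=-1$, and $H$ is negative definite. Identify $\mg_3$ with $\mg_2$ by means of $x$. Then $y$ acts on both planes as the same quarter turn $J$, and
\[
L_X(\xi_2,\xi_3)=\big((\rho-P_2)\xi_3,\,(P_3-\rho)\xi_2\big),\qquad L_Y(\xi_2,\xi_3)=(P_2J\xi_2,\,P_3J\xi_3).
\]
In this case $i$ denotes the scalar of the complexification. Lemma~\ref{slow} gives a common eigenvector with eigenvalues $i\omega\neq0$ and $i\nu$, where $\nu$ is real. Both $\xi_2$ and $\xi_3$ are nonzero.

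Let $P_j^\#=J^{-1}P_jJ$ be the adjugate of $P_j$. Then $P_j^\#\xi_j=-i\nu J\xi_j$, and $\Delta=\nu^2$ because $(P_jJ)^2=-\Delta$. Apply $\rho-P_j^\#$ to the $j$-th component of the equation $L_X\xi=i\omega\xi$. This shows that $\rho+i\nu J$ maps each of $\xi_2,\xi_3$ to a nonzero multiple of the other.

Suppose that $\nu\neq0$. Then $\rho\neq0$, since $P_1$ is invertible. Each $\xi_j$ is an eigenvector of $(\rho+i\nu J)^2=\rho^2+\nu^2+2i\rho\nu J$, hence of $J$, hence of $P_j^\#$. A real symmetric $2\times2$ matrix which shares an eigenvector with $J$ is scalar. So $P_2$ and $P_3$ are both scalar, a contradiction.

Therefore $\nu=\Delta=0$. Now $\rho\neq0$, because $0$ is an eigenvalue of $P_2$, so the image of $P_1$ is $\R X$. The vectors $\xi_2,\xi_3$ are proportional and $P_j^\#\xi_j=0$. For a nonzero block, the kernel of $P_j^\#$ is the image of $P_j$. Hence the images of $P_2$ and $P_3$ lie in $\R f$ and $\R[X,f]$ for a single $f\in\mg_2$, and (1) holds.

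\emph{Case 2: $\rho$ is an eigenvalue of two blocks, say $P_1$ and $P_2$.} If one of them is scalar, then the other is not, and equality of their determinants forces $\rho=0$. Then one block vanishes and the other two have rank one, which the first paragraph of the proof excludes.

So neither is scalar. After conjugation, $Q_1$ and $Q_2$ are positive, and the $\rho$-eigenspaces of $P_1$ and $P_2$ are both $\R$. Let $X=(1,1,0)$, let $Y$ be the traceless part of $X^2$, and put $\mu=P_3(1)$. Then $[X,PY]=(-i\ol\mu,i\ol\mu,0)$. Since $P-\rho\leq0$ on $\mg_1\oplus\mg_2$, inequality~\eqref{eigen} puts this vector in the $\rho$-eigenspace. Thus $\mu$ is imaginary, and $\Delta=-|\mu|^2$.

If $\mu=0$, then the image of $P_3$ lies in $i\R$. The images of $P_1$ and $P_2$ are both $\R$ or both $i\R$, according as $\rho\neq0$ or $\rho=0$. Again (1) holds.

Otherwise scale so that $\Delta=-1$. We can then write $p_j=\cot\vp_j$ and $|Q_j|=1/\sin\vp_j$ with $\vp_j\in(0,\pi)$. The larger eigenvalue of $P_j$ is $\cot(\vp_j/2)$, so $\vp_1=\vp_2=\vp\leq\vp_3$. The equation $\re\mu=0$ says that $Q_3=-e^{\pm i\vp_3}/\sin\vp_3$. Applying the automorphism $X\mapsto-\ol X$ if necessary, we take the plus sign.

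Choose $z^2=w^2=-e^{-i\vp}$ in~\eqref{test}. Then $\mu_1,\mu_2\in\{\pm i\}$, and the left side of~\eqref{test} reduces to $2\lb P_3\zeta,\zeta\rb$. Since $\ol\zeta^{\,2}=e^{-2i\vp}$,
\[
0\leq\lb P_3\zeta,\zeta\rb=\frac{\cos\vp_3-\cos(\vp_3-2\vp)}{\sin\vp_3}=-\frac{2\sin\vp\,\sin(\vp_3-\vp)}{\sin\vp_3}.
\]
Hence $\vp_3=\vp$. After conjugation, every $Q_j$ equals $-e^{i\vp/3}/\sin\vp$, so that $P=(2/\sin\vp)P_\vp$. Theorem~\ref{exact} gives $\vp<\pi/2$. The last assertion follows from $e_j^2=Q_j/|Q_j|$.
\end{proof}

\section{Rigidity for other Lie groups}

\begin{proof}[Proof of Theorem~\ref{unique}]
All roots of $G$ have the same length. So two root planes either commute or generate a copy of $su(3)$. In the second case, if neither block is scalar, then this $su(3)$ is $C$-invariant by Lemma~\ref{coroot}, and Proposition~\ref{su3} applies to it.

Suppose first that some block is scalar, and let $\lambda$ be the least scalar which occurs. Let $R$ be the set of roots $\alpha$ with $C_\alpha\neq\lambda I$. Assume that $\alpha,\beta\in R$ and that $\alpha+\beta$ is a root outside $R$. By Proposition~\ref{su3}, one of $C_\alpha,C_\beta$ is scalar, and this scalar exceeds $\lambda$. By Lemma~\ref{triple}, the other equals $\lambda I$, a contradiction. Thus $\mt\oplus\bigoplus_{\alpha\in R}\mg_\alpha$ is a proper subalgebra containing the image of $C-\lambda I$, and the metric is imprimitive.

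So no block is scalar. Every coroot is then an eigenvector of $C$, and since the root system is irreducible, $C$ is a scalar $\lambda$ on $\mt$. By Lemma~\ref{det} and irreducibility, all blocks of $P=C-\lambda I$ have the same determinant $\Delta$. If $\Delta=0$, their images are lines which span a proper subalgebra, by Proposition~\ref{su3}(1), and the metric is again imprimitive. Hence alternative (2) holds for every $su(3)$ generated by two root planes. This proves the theorem in rank two.

In higher rank, the root system contains $A_3$, so $\mg$ contains a $P$-invariant copy of $su(4)$. Its six blocks have the same eigenvalues, and the larger one, $\rho$, is the largest eigenvalue of $P$ on $su(4)$. From now on, subscripts are arbitrary distinct matrix indices. Let $e_{ab}=\ol{e_{ba}}$ be the $(a,b)$ entry of a unit $\rho$-eigenvector in the corresponding root plane, and put
\[
T_{abc}=(e_{ab}e_{bc}e_{ca})^2.
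\]
These numbers are unchanged by diagonal conjugation and by cyclic permutation of the indices. By Proposition~\ref{su3}(2), none of them is real.

Conjugate so that $e_{12}=e_{23}=e_{34}=1$, and let $X$ be the sum of these three eigenvectors. The matrix $Y=X^3$ is real, and above the diagonal its only nonzero entries are in positions $(1,2)$, $(2,3)$, $(3,4)$ and $(1,4)$. Its diagonal is zero. Hence $(P-\rho)Y$ lies in the $(1,4)$ root plane. Its entry $\nu$ is a real multiple of $ie_{14}$, and $\nu=0$ only if $e_{14}$ is real.

By~\eqref{eigen}, the vector $[X,PY]=[X,(P-\rho)Y]$ lies in the $\rho$-eigenspace. Its $(1,3)$ entry is $-i\nu$. If $\nu\neq0$, then $e_{13}=\pm e_{14}$ and $T_{134}=1$, which is impossible. So $e_{14}$ is real, which says that $T_{123}=T_{143}$.

The same argument applies to every ordering of the indices. Therefore the middle index of $T_{abc}$ can always be replaced by the fourth index. But then
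\[
T_{123}=T_{143}=T_{431}=T_{421}=T_{142}=T_{132}=\ol{T_{123}},
\]
so $T_{123}$ is real. This contradiction completes the proof.
\end{proof}

\end{document}
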